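\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\clin}{c_{\rm lin}}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{A variational proof of front and wavenumber selection for the
cubic-quintic complex Ginzburg-Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van Saarloos and Hohenberg (1992) found an explicit pattern-forming front
of the cubic-quintic complex Ginzburg-Landau equation. They conjectured
that localized data select it when it is faster and steeper than the front
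predicted by linear theory. We prove that this front is selected for an
open set of parameters, which includes the case where all coefficients have
the same phase. In that case the equation has a Lyapunov function in every
moving frame, and we describe all solutions with steep data that spread
faster than the linear speed. The data may be large, and the selected
pattern may be unstable.
\end{abstract}

\section{Introduction}\label{intro}

A local disturbance of a pattern-forming system often spreads behind a
front, with a speed and a wavenumber that do not depend on the details of
the disturbance. Rules predicting these two numbers have been used in
physics since the work of Dee \& Langer \cite{DL}; see the reviews
\cite{vS,AHS}. They are hard to justify, because such systems have no
comparison principle. Avery \& Scheel \cite{AS} developed a perturbative
theory for fronts that leave a constant state behind them. The first
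selection theorem for a pattern-forming front is due to Avery, Carter \&
de Rijk \cite{ACR}, who treat pushed fronts of the FitzHugh-Nagumo system.
It applies to data close to the front, and it relies on spectral
information, including the stability of the pattern. Our aim is a selection
theorem that needs neither.

We use the idea explained by Gallay \& Risler \cite{GR}, following
\cite{Mu,Ri}. The equation $u_t=u_{xx}-F'(u)$ has a Lyapunov function in
every moving frame, and a comparison of these functions at different speeds
suffices to recover the convergence theorem of Fife \& McLeod \cite{FM}.
The method extends to gradient systems \cite{Ri,OR} and to damped wave
equations \cite{GJ}, where the fronts leave a constant state behind them.
We show here that it also applies to a dispersive equation whose fronts
create wave trains, and that it yields the wavenumber along with the speed.

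The equation is
\begin{equation}\label{cgl}
 u_t=\omega\bigl(u_{xx}+\mu u+|u|^2u-|u|^4u\bigr)
     +i\bigl(\gamma_1|u|^2+\gamma_2|u|^4\bigr)u ,
\end{equation}
where $u(x,t)\in\C$, $x\in\R$, $\omega=a+ib$ with $a>0$ and $|\omega|=1$,
and $\gamma=(\gamma_1,\gamma_2)\in\R^2$. This is the general subcritical
cubic-quintic equation. Indeed $A=e^{-ib\mu t/a}u(x,t/a)$ solves
\[
 A_t=\mu A+(1+ik_1)A_{xx}+(1+ik_3)|A|^2A-(1-ik_5)|A|^4A ,
\]
with $ak_1=b$, $ak_3=b+\gamma_1$ and $ak_5=\gamma_2-b$. We call $\gamma=0$
the {\em variational case}. It is the nonlinear Schr\"odinger equation with
Pitaevskii's damping \cite{Pi}, and the ratio $b/a$ of dispersion to
diffusion is arbitrary. We assume throughout that $\mu>-3/16$, which means
that $u=0$ does not minimize the potential. The linear spreading speed is
$\clin=2\sqrt{\max(\mu,0)}$.

Van Saarloos \& Hohenberg \cite{vSH} constructed explicit solutions
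\begin{equation}\label{ansatz}
 u=e^{-i\Omega t}H(x-ct),\qquad H'=(\alpha+\beta|H|^2)H,\qquad
 \alpha,\beta\in\C ,
\end{equation}
which connect a wave train to $u=0$. They conjectured that such a front is
selected when it is faster and steeper than the linear one, and that the
linear speed prevails otherwise. If $\gamma=0$, their front is
$e^{ibc^\dagger x/2}h^\dagger(x-c^\dagger t)$, where $c^\dagger$ is the
positive root of
\begin{equation}\label{dc}
 d(c):=\tfrac1{16}\bigl((3+b^2)c^2+2\sqrt3\,ac-3\bigr)-\mu=0
\end{equation}
and
\[
 h^\dagger(y)=\Bigl(\frac{\sqrt3\,\lambda^\dagger}
 {1+e^{2\lambda^\dagger y}}\Bigr)^{1/2},\qquad
 \lambda^\dagger=\frac{ac^\dagger+\sqrt3}4 .
\]
Their criterion then reads $\mu<\mu_*:=3/(4a^2)$. We set $c_*=c^\dagger$ if
$\mu<\mu_*$, and $c_*=\clin$ otherwise.

More generally, let us call {\em steep front of speed $c$}, where
$c>\clin$, a bounded real solution $h\not\equiv0$ of
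\begin{equation}\label{ode}
 h''+ach'+\bigl(\mu-\tfrac14b^2c^2+h^2-h^4\bigr)h=0,\qquad
 e^{acy/2}h\in H^1(\R).
\end{equation}
It gives the solution $e^{ibcx/2}h(x-ct)$ of \eqref{cgl} with $\gamma=0$,
which leaves behind a stationary wave train of wavenumber $bc/2$.

Fix $c_0>c_*$. Let $X$ be the Banach space of bounded, uniformly continuous
functions $u_0:\R\to\C$ such that $e^{ac_0x/2}u_0\in L^2(\R)$. Our first
result covers all such data.

\begin{theorem}\label{thm1}
Let $\gamma=0$. For each $u_0\in X$, the solution of \eqref{cgl} is global
and bounded, and exactly one of the following holds as $t\to+\infty$.
\begin{itemize}
\item[(a)] $\sup_{x\ge ct}|u(x,t)|\to0$ for every $c>\clin$.
\item[(b)] There exist a steep front $h$ of speed $c$, a phase $\phi_0$ and
a rate $\nu>0$ such that
\begin{equation}\label{conv}
 \sup_{x\ge(c-\nu)t}\bigl|u(x,t)-e^{i\phi_0}e^{ibcx/2}h(x-ct)\bigr|
 =O(e^{-\nu t}).
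\end{equation}
\end{itemize}
If $\mu\ge\mu_*$ there is no steep front, so (a) always holds. If
$\mu<\mu_*$, the translates of $\pm h^\dagger$ are steep fronts. Any other
steep front changes sign, is unstable, and has speed at most $c_1$, for
some constant $c_1\in[\clin,c^\dagger)$.
\end{theorem}

The meaning of ``unstable'' is given in Proposition~\ref{unstable}. By
\eqref{conv}, the wave train occupies a region whose length grows linearly
in time.

Let $\BB\subset X$ be the set of data for which (b) holds with
$c=c^\dagger$. The second result shows that the front \eqref{ansatz} is
selected in the sense of \cite{AS}, on an open set of parameters
$P=(\omega,\mu,\gamma)$.

\begin{theorem}\label{thm2}
Fix $P_0=(\omega,\mu,0)$ with $\mu<\mu_*$. The set $\BB$ is open and
contains compactly supported functions. For $P$ near $P_0$, Eq.~\eqref{cgl}
has a solution \eqref{ansatz}, denoted by $(c_P,\Omega_P,H_P)$, which
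continues the front $h^\dagger$. If $u_*\in\BB$ and if $(u_0,P)$ is close
enough to $(u_*,P_0)$, there exist $x_0,\phi_0\in\R$ and $\nu>0$ such that
\[
 \sup_{x\ge(c_P-\nu)t}\bigl|u(x,t)-e^{i\phi_0-i\Omega_Pt}
 H_P(x-c_Pt-x_0)\bigr|=O(e^{-\nu t}).
\]
\end{theorem}

To our knowledge, the earlier stability and selection results for $b\ne0$
are local. Beyn \& D\"oding \cite{BD} prove the stability of fronts with
zero wavenumber under spectral assumptions. Goh \& Scheel \cite{GS} obtain
the existence of pushed fronts for small dispersion, in a study of
triggered fronts. When $b=0$ and $\gamma=0$ no pattern is formed and
\eqref{cgl} is a gradient system. Convergence to a set of fronts, near the
leading edge, is then covered by \cite{Ri,OR}. Exponential convergence to
variational waves was proved for scalar equations in \cite{MN}.

Unlike in \cite{ACR}, the wake need not be stable. By the Eckhaus
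criterion, the wave train of wavenumber $q=bc^\dagger/2$ and squared
amplitude $\sigma=\sqrt3\lambda^\dagger$ is unstable if
$2q^2>\sigma(2\sigma-1)$. This happens for large $|b|/a$ when $ac^\dagger$
is kept fixed. On the other hand, \cite{ACR} describes a stable wake in
more detail than we do.

We now explain the approach, for $\gamma=0$. The usual energy decreases in
the laboratory frame, see e.g.\ \cite{GSl}. In a moving frame, dispersion
seems to destroy this structure. It is restored if the translation is
combined with the phase of a Galilean boost:
\begin{equation}\label{frame}
 u(x,t)=e^{ibcx/2}\,v(x-ct,t).
\end{equation}
Since $ibc+\bar\omega c=ac$, the function $v(y,t)$ satisfies
\begin{equation}\label{eqv}
 v_t=-\omega\,G_c[v],\qquad G_c[v]=-v_{yy}-acv_y+\nabla V_c(v),
\end{equation}
where $\C$ is identified with $\R^2$ and
\[
 V_c(v)=-\frac{\mu_c}2|v|^2-\frac14|v|^4+\frac16|v|^6,\qquad
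 \mu_c=\mu-\frac{b^2c^2}4 .
\]
The operator $G_c$ is the gradient, for the weight $e^{acy}$, of
\[
 \EE_c[v]=\int_\R e^{acy}\Bigl(\frac12|v_y|^2+V_c(v)\Bigr)\dd y .
\]
Therefore $E_c(t)=\EE_c[v(\cdot,t)]$ obeys
\begin{equation}\label{ED}
 E_c'(t)=-aD_c(t),\qquad D_c(t)=\int_\R e^{acy}|v_t|^2\dd y .
\end{equation}
We have not found this family of Lyapunov functions in the literature.
There is one for each speed, and each comes with its own wavenumber. As in
\cite{Mu,OR}, we define the {\em variational speed}
\[
 c[u]=\sup\bigl(\{0\}\cup\{c\in(0,c_0]: E_c(t)<0\text{ for some }t>0\}\bigr).
\]

\begin{proposition}\label{crit}
In Theorem~\ref{thm1}, case (b) occurs if and only if $c[u]>\clin$, and
then $c=c[u]$. In particular, if $\mu<\mu_*$, then $u_0\in\BB$ if and only
if $E_c(t)<0$ for some $c\in(c_1,c_0]$ and some $t>0$.
\end{proposition}

For instance, let $\mu\le0$ and let $u_0$ be Lipschitz and vanish for large
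$x>0$. Then (b) holds if the density $\frac12|u_0'|^2+V_0(u_0)$ has a
negative upper limit at $-\infty$, or if $u_0$ has compact support and this
density has a negative integral. In both cases $E_c(0)<0$ for small $c>0$.

The main obstacle in the proof is the wake. The weighted norm gives no
pointwise control there, and the solution may really be far from the front,
so one cannot simply linearize. We show instead that the wave train
minimizes $V_c$ globally. This yields a gradient inequality that tolerates
arbitrary bounded behaviour in the wake, and we conclude by the
finite-length argument of \L ojasiewicz and Simon \cite{Si}.

Let us also say what is not proved. We do not analyse case (a) further, so
for $\mu\ge\mu_*$ we only obtain the upper bound in the conjecture. For
$\mu<\mu_*$, we do not show that the spreading solutions outside $\BB$ are
exceptional. Finally, the neighbourhood in Theorem~\ref{thm2} depends on
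$u_*$, and nothing is claimed far from the variational case.

Section~\ref{prelim} collects the estimates on $\EE_c$.
Section~\ref{speed} shows that $c[u]$ is the speed of invasion. Convergence
is proved along a sequence of times in Section~\ref{local}, and at an
exponential rate in Section~\ref{expo}. In Section~\ref{ident} we classify
the steep fronts, and Section~\ref{persist} completes the proof of
Theorem~\ref{thm2}.

\section{Preliminary estimates}\label{prelim}

We write $z\cdot w=\Re(\bar zw)$. Given $c>0$, we set $\kappa=ac$ and
\[
 \langle v,w\rangle=\int_\R e^{\kappa y}\,v\cdot w\dd y,\qquad
 \|v\|^2=\langle v,v\rangle,\qquad \|v\|_1^2=\|v\|^2+\|v'\|^2 .
\]
The associated spaces are denoted by $L^2_c$, $H^1_c$, $H^2_c$. Constants
may depend on $c$ and on the uniform bounds of the functions involved.

\begin{lemma}\label{bounds}
If $|\gamma|$ is small, the solution of \eqref{cgl} with data $u_0\in X$ is
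global. It is bounded in $L^\infty$ for $t\ge0$ and in $W^{2,\infty}$ for
$t\ge1$. The bounds are locally uniform in $P$ and in
$\|u_0\|_{L^\infty}$.
\end{lemma}

\begin{proof}
Local existence and smoothing are standard \cite{He}. Let
$\chi(x)=e^{-|x-x_0|}$, and write \eqref{cgl} as $u_t=\omega F+K$, with
$F=u_{xx}-\nabla V_0(u)$ and $|K|\le C|\gamma|(1+|u|^5)$. We integrate $F$
against $-\chi u$ and against $-\chi|u|^4u$. Since $|\chi'|=\chi$, Young's
inequality gives, for any $\delta>0$,
\[
 \int\chi\bigl(|u_x|^2+|u|^6\bigr)\le\delta\int\chi|F|^2+C_\delta,\qquad
 \int\chi|u|^{10}\le4\int\chi|F|^2+C .
\]
Hence, for small $|\gamma|$, the quantity
$Y=\int\chi(\frac12|u_x|^2+V_0(u))$ satisfies
\[
 Y'=-\int(\chi F+\chi'u_x)\cdot u_t
 \le-\frac a2\int\chi|F|^2+C\int\chi\bigl(|u_x|^2+|K|^2\bigr)\le-Y+C .
\]
The constant does not depend on $x_0$. This bounds $u$ in the uniformly
local space $H^1$, hence in $L^\infty$, and smoothing does the rest.
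\end{proof}

The operator $\omega\partial_x^2$ generates an analytic semigroup on
$L^2_c$, and the nonlinearity is smooth, vanishes at $0$, and is evaluated
on a bounded set. So for $0<c\le c_0$ and $t>0$ the solution is continuous
in $H^2_c$ and differentiable in $L^2_c$, and $u(\cdot,t)\in H^1_c$ depends
continuously on $(u_0,P)$. For $\gamma=0$ this justifies \eqref{ED}.
Moreover $E_c(t)$ is continuous in $c\in(0,c_0]$, by dominated convergence.
We assume that $\gamma=0$ until Section~\ref{persist}.

\medskip\noindent{\bf Three elementary relations.} Expanding
$\|r'+\kappa r/2\|^2\ge0$ gives the Poincar\'e inequality
\begin{equation}\label{poinc}
 \|r'\|^2\ge\tfrac14\kappa^2\|r\|^2,\qquad\text{where}\quad
 \tfrac14\kappa^2-\mu_c=\tfrac14c^2-\mu .
\end{equation}
If $r$ is Lipschitz, then $|r|\ge|r(y)|/2$ on an interval of length
$|r(y)|/(2\|r'\|_{L^\infty})$ to the right of $y$. Hence
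\begin{equation}\label{interp}
 |r(y)|^3\le8\|r'\|_{L^\infty}\,e^{-\kappa y}\|r\|^2 .
\end{equation}
Finally, for bounded $v\in H^2_c$, an integration by parts gives
\begin{equation}\label{mom}
 \langle G_c[v],v'\rangle=-\kappa\,\EE_c[v].
\end{equation}
In particular every steep front has zero energy.

\medskip\noindent{\bf Completing the square.} The next computation is a
complex version of one used for scalar equations in \cite{AHR}. For
$\lambda\in\R$, let $\Theta(v)=\lambda|v|^2/2-|v|^4/(4\sqrt3)$ and
$\eta(v)=\nabla\Theta(v)=(\lambda-|v|^2/\sqrt3)v$. Then
\begin{equation}\label{Vsq}
 V_c=\frac12|\eta|^2-\kappa\Theta
 +\frac{\lambda(\kappa-\lambda)-\mu_c}2\,|v|^2
 +\frac{4\lambda-\kappa-\sqrt3}{4\sqrt3}\,|v|^4 .
\end{equation}
Also $\int e^{\kappa y}v'\cdot\eta(v)=-\kappa\int e^{\kappa y}\Theta(v)$
for bounded $v\in H^1_c$. The choice $\lambda=(\kappa+\sqrt3)/4$ therefore
gives
\begin{equation}\label{square}
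 2\,\EE_c[v]=\|v'+\eta(v)\|^2+d(c)\|v\|^2 ,
\end{equation}
where $d(c)=\lambda(\kappa-\lambda)-\mu_c
=\frac14c^2-\mu-\frac1{16}(\sqrt3-\kappa)^2$ is the function in \eqref{dc}.

\begin{lemma}\label{pos}
If $c\ge c_*$, then $\EE_c[v]\ge0$ for all bounded $v\in H^1_c$, with
strict inequality if $c>c_*$ and $v\ne0$. If $\mu<\mu_*$, then
$\clin<c^\dagger<\sqrt3/a$, and $h^\dagger$ is a steep front.
\end{lemma}

\begin{proof}
The function $d$ increases on $\R_+$, and $d(\sqrt3/a)=\mu_*-\mu$. Let
$\mu<\mu_*$. Then $ac^\dagger<\sqrt3$, and $d(c^\dagger)=0$ shows that
$(c^\dagger)^2>4\mu$. The sign of $\EE_c$ follows from \eqref{square}. For
$c=c^\dagger$, the function $h^\dagger$ solves $h'=-\eta(h)$ and decays at
the rate $\lambda^\dagger>\kappa/2$. It thus minimizes $\EE_c$, and so it
solves \eqref{ode}.

If $\mu\ge\mu_*$ and $c\ge\clin$, then $\kappa\ge\sqrt3$. Taking
$\lambda=\kappa/2$ in \eqref{Vsq}, we find
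$2\EE_c[v]\ge(\frac14c^2-\mu)\|v\|^2$.
\end{proof}

\noindent{\bf Coercivity ahead of the front.} Let $c>\clin$, and choose
\begin{equation}\label{eps}
 0<\varepsilon<\tfrac12,\qquad 3\varepsilon^2<\tfrac14c^2-\mu .
\end{equation}
Let $v,w\in H^2_c$ be bounded, with $|v|,|w|\le\varepsilon$ on
$[y_0,\infty)$. Since $D^2V_c(v)\ge-\mu_c-3|v|^2$, it follows from
\eqref{poinc} that, for some $m>0$,
\begin{equation}\label{mono}
 m\|v-w\|_1^2\le\langle G_c[v]-G_c[w],v-w\rangle
 +C\int_{-\infty}^{y_0}e^{\kappa y}|v-w|^2\dd y .
\end{equation}
Taking $w=0$, and bounding $V_c(v)$ in the same way, we obtain
\begin{equation}\label{coer}
 -Ce^{\kappa y_0}\le\EE_c[v]\le C\|v\|_1^2,\qquad
 \|v\|_1^2\le C\bigl(\|G_c[v]\|^2+e^{\kappa y_0}\bigr).
\end{equation}

\section{The speed of invasion}\label{speed}

Let $u$ be a solution with data in $X$. By Lemma~\ref{pos}, we have
$c[u]\le c_*<c_0$.

\begin{lemma}\label{upper}
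For every $c'>c[u]$, one has $\sup_{x\ge c't}|u(x,t)|\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Take $c[u]<c<\min(c',c_0)$. Then $E_c\ge0$ for all times, so
$a\int_1^\infty D_c\le E_c(1)$. The Cauchy-Schwarz inequality gives
$\|v(t)\|^2\le Ct$ for $t\ge1$. By \eqref{interp}, we get
$|u(x,t)|^3\le Ct\,e^{-ac(x-ct)}$.
\end{proof}

Thus (a) holds if $c[u]\le\clin$. From here to the end of
Section~\ref{expo} we assume that $c[u]>\clin$. We fix
$c_-\in(\clin,c[u])$ and $\varepsilon$ satisfying \eqref{eps} for $c=c_-$.
Following \cite{GR}, we track the invasion point
\[
 \bar x(t)=\sup\{x\in\R:|u(x,t)|\ge\varepsilon\}.
\]

\begin{proposition}\label{xbar}
One has $\bar x(t)/t\to c[u]$ as $t\to\infty$.
\end{proposition}

\begin{proof}
The upper bound follows from Lemma~\ref{upper}. There are speeds
$c\in(c_-,c[u]]$, arbitrarily close to $c[u]$, such that $E_c(t_0)<0$ for
some $t_0\ge1$. For $t\ge t_0$, we deduce from \eqref{ED} and \eqref{coer}
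that
\[
 Ce^{ac(\bar x(t)-ct)}\ge-E_c(t)\ge-E_c(t_0)>0 .
\]
Hence $\bar x(t)-ct$ is bounded from below.
\end{proof}

We now fix $c=c[u]$ and set $\bar y(t)=\bar x(t)-ct$. The energy is
nonnegative at all speeds in $(c,c_0]$, so by continuity
\begin{equation}\label{Epos}
 E_c(t)\ge0\quad\text{for all }t>0 .
\end{equation}

\begin{proposition}\label{seq}
One has $\liminf_{t\to\infty}e^{-\kappa\bar y(t)}D_c(t)=0$.
\end{proposition}

\begin{proof}
Otherwise $e^{\kappa\bar y(t)}\le CD_c(t)$ for large $t$. Since
$D_c=\|G_c[v]\|^2$, estimate \eqref{coer} gives $E_c\le CD_c$. By
\eqref{ED} and \eqref{Epos}, the quantity $a\int_t^\infty D_c\le E_c(t)$
then decays exponentially. But $\bar y(t)=o(t)$ by Proposition~\ref{xbar},
so $D_c(t)\ge C^{-1}e^{\kappa\bar y(t)}\ge e^{-o(t)}$. This is a
contradiction.
\end{proof}

\section{Local convergence to a steep front}\label{local}

The two lemmas of this section hold for any speed $c>\clin$ and any
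$\varepsilon$ satisfying \eqref{eps}.

\begin{lemma}\label{compact}
Let $v_n\in H^2_c$ be bounded in $W^{2,\infty}$. Assume that
$|v_n(0)|=\varepsilon$, that $|v_n|\le\varepsilon$ on $\R_+$, and that
$\|G_c[v_n]\|\to0$. Then a subsequence converges in $H^1_c$ to
$e^{i\phi}h$, where $\phi\in\R$ and $h$ is a steep front of speed $c$.
\end{lemma}

\begin{proof}
By \eqref{coer}, the sequence is bounded in $H^1_c$. A subsequence
converges in $C^1_{\rm loc}$ to a bounded function $w\in H^1_c$, with
$G_c[w]=0$ and $|w(0)|=\varepsilon$. We apply \eqref{mono} to $v_n$ and
$w$, with $y_0=0$. The right-hand side tends to zero by dominated
convergence, so $v_n\to w$ in $H^1_c$.

Since $w''+\kappa w'$ is a real multiple of $w$, the function
$e^{\kappa y}\Im(\bar ww')$ is constant. It is integrable, so it vanishes.
Hence $e^{-i\phi}w(0)$ and $e^{-i\phi}w'(0)$ are real for some $\phi$, and
$e^{-i\phi}w$ is real by uniqueness.
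\end{proof}

This is where the wavenumber is selected: the limit has constant phase in
the frame \eqref{frame}. We next identify the state behind the front.

\begin{lemma}\label{shape}
Let $h$ be a steep front of speed $c$. Then $h'\to0$ at $\pm\infty$,
$h(+\infty)=0$, and $h(-\infty)=h_-$ is a global minimum point of $V_c$.
Moreover $h_-^2=\frac12(1+\sqrt{1+4\mu_c})$ and $|h|\le|h_-|$.
\end{lemma}

\begin{proof}
By \eqref{ode}, all derivatives of $h$ are bounded and $h,h'\in H^2_c$.
This gives the limits at $+\infty$. The bounded function
$J=V_c(h)-\frac12h'^2$ satisfies $J'=\kappa h'^2$ and $J(+\infty)=0$. So
$h'\in L^2(\R)$, and $h',h''\to0$ at $-\infty$. It follows that $h$
converges at $-\infty$ to one of the finitely many real critical points of
$V_c$, and that $V_c(h_-)=J(-\infty)<0$.

As a function of $s=|v|^2$, the potential $V_c$ is a cubic polynomial that
vanishes at $0$ and has a positive leading coefficient. A critical point
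$s>0$ with a negative value must be its larger critical point, and must be
its minimum on $\R_+$. Finally, $h^2$ has no local maximum above $h_-^2$,
because $hh''=h\cdot\nabla V_c(h)>0$ at such a point.
\end{proof}

Let us return to the solution, with $c=c[u]$. By Proposition~\ref{seq},
there are times $t_n\to\infty$ such that Lemma~\ref{compact} applies to
$v(\cdot+\bar y(t_n),t_n)$. After multiplying $u$ by a constant phase, we
may assume that
\begin{equation}\label{subseq}
 v(\cdot+\bar y(t_n),t_n)\to h\quad\text{in }H^1_c ,
\end{equation}
where $h$ is a steep front of speed $c$.

\section{Exponential convergence behind the front}\label{expo}

Let $h$ be any steep front, with speed $c$. For bounded $r$ we write
$G_c[h+r]=Lr+N(r)$, where
\[
 Lr=-r''-\kappa r'+D^2V_c(h)r,\qquad |N(r)|\le C|r|^2 .
\]
The operator $L$ is symmetric in $L^2_c$. By translation and phase
invariance, $Lh'=L(ih)=0$. Since $\EE_c[h]=0$ and $G_c[h]=0$, we also have
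\begin{equation}\label{Er}
 \EE_c[h+r]=\int_\R e^{\kappa y}\bigl(\tfrac12|r'|^2+W\bigr)\dd y,\qquad
 W=V_c(h+r)-V_c(h)-\nabla V_c(h)\cdot r ,
\end{equation}
with $|W|\le C|r|^2$. In particular $|\EE_c[h+r]|\le C\|r\|_1^2$. In the
next statement, $r$ need not be small near $y=-\infty$.

\begin{proposition}\label{grad}
For each $B>0$ there exist $\delta,C>0$ with the following property. If
$r\in H^2_c$ satisfies $\|r\|_{W^{1,\infty}}\le B$, $\|r\|\le\delta$ and
$\langle r,h'\rangle=\langle r,ih\rangle=0$, then
\begin{equation}\label{g1}
 \|r\|_1\le C\|G_c[h+r]\| .
\end{equation}
If $h=h^\dagger$, then in addition
\begin{equation}\label{g2}
 \|r\|_1^2\le C\,\EE_c[h+r] .
\end{equation}
\end{proposition}

\begin{proof}
We first bound the energy from below. Choose $\varrho$ with
$\max(\mu_c,0)<\varrho<\kappa^2/4$. If $h$ is replaced by $h_-$ in the
definition of $W$, the result is nonnegative by Lemma~\ref{shape}. The
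replacement changes $W$ by at most $C|h-h_-||r|^2$. Hence
$W\ge-\frac12\varrho|r|^2$ for $y\le-R$, if $R$ is large. The same bound
holds for $y\ge R$ if $R$ is large and $\delta$ is small, because $h$ and
$r$ are then small there, by \eqref{interp}. Using \eqref{Er} and
\eqref{poinc}, we find $m>0$ such that
\begin{equation}\label{garding}
 m\|r\|_1^2\le\EE_c[h+r]+C\int_{-R}^R|r|^2\dd y .
\end{equation}

If \eqref{g1} fails, there is a sequence $r_n\ne0$ as in the statement,
with $\|r_n\|\to0$ and $\|G_c[h+r_n]\|=o(\|r_n\|_1)$. By \eqref{interp},
$r_n\to0$ locally uniformly. Along a subsequence,
$\zeta_n=r_n/\|r_n\|_1$ converges to some $\zeta$, weakly in $H^1_c$ and
locally uniformly. The limit satisfies $L\zeta=0$.

As $h$ is real, the equations for $\Re\zeta$ and $\Im\zeta$ decouple. They
have the solutions $h'$ and $h$, respectively. The Wronskian of two
solutions in $H^1_c$, multiplied by $e^{\kappa y}$, is constant and
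integrable, hence zero. So $\zeta$ is a real combination of $h'$ and $ih$,
and $\zeta=0$ by orthogonality.

Now \eqref{mom} and the relation $\langle Lr_n,h'\rangle=0$ give
\[
 -\kappa\,\EE_c[h+r_n]=\langle G_c[h+r_n],r_n'\rangle
 +\langle N(r_n),h'\rangle .
\]
The first term is $o(\|r_n\|_1^2)$. The second is bounded by
$C\|r_n\|_1^2\int e^{\kappa y}|h'||\zeta_n|^2$. This integral tends to
zero, because $h'\to0$ at $\pm\infty$ and $\zeta_n\to0$ locally uniformly.
Dividing \eqref{garding} by $\|r_n\|_1^2$, we obtain $m\le0$, which is
absurd.

If \eqref{g2} fails, we get a similar sequence with
$\EE_c[h+r_n]=o(\|r_n\|_1^2)$. By \eqref{square},
$\|r_n'+\eta(h+r_n)-\eta(h)\|=o(\|r_n\|_1)$, so that
$\zeta'+D\eta(h)\zeta=0$. The solutions of this first order system are
spanned by $h'$ and $ih$. Again $\zeta=0$, and \eqref{garding} gives a
contradiction.
\end{proof}

Let $\mathcal M=\{e^{i\phi}h(\cdot-\ell):\phi\in\R,\ |\ell|\le1\}$. This is
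a compact subset of $L^2_c$.

\begin{corollary}\label{loja}
For each $B>0$ there exist $\delta,C>0$ such that, if $v\in H^2_c$,
$\|v\|_{W^{1,\infty}}\le B$ and $\|v-h\|\le\delta$, then
\[
 \operatorname{dist}_{L^2_c}(v,\mathcal M)^2+|\EE_c[v]|\le C\|G_c[v]\|^2 .
\]
\end{corollary}

\begin{proof}
For small $\delta$, a point of $\mathcal M$ closest to $v$ has $|\ell|<1$.
Then $r=e^{-i\phi}v(\cdot+\ell)-h$ is small and orthogonal to $h'$ and
$ih$, so \eqref{g1} applies. The translation multiplies the energy and all
squared norms by $e^{-\kappa\ell}$.
\end{proof}

We can now prove \eqref{conv}. Let $h$ be as in \eqref{subseq}, and let
$w(y,t)=v(y+\bar y(t_n),t)$ for a large $n$. This is a solution of
\eqref{eqv}. Its energy $E(t)$ is nonnegative by \eqref{Epos}, and both
$E(t_n)$ and $\|w(t_n)-h\|$ are as small as we wish. As long as
$\|w(t)-h\|\le\delta$, Corollary~\ref{loja} gives $E\le C\|w_t\|^2$. Hence
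\[
 E'=-a\|w_t\|^2\le-aC^{-1/2}E^{1/2}\|w_t\|,\qquad E'\le-aC^{-1}E .
\]
If $E$ vanishes at some time, then $w$ is stationary afterwards. In any
case,
\[
 \int_t^{t'}\|w_s\|\dd s\le2a^{-1}C^{1/2}E(t)^{1/2},\qquad t_n\le t\le t' .
\]
For large $n$, the solution therefore never leaves the ball
$\|w-h\|<\delta$. It follows that $E(t)=O(e^{-2\nu t})$ for some $\nu>0$,
and that $\|w(t)-w_\infty\|=O(e^{-\nu t})$ for some $w_\infty\in L^2_c$.
Since $\|w_t\|\to0$ along a sequence of times, Corollary~\ref{loja} shows
that $w_\infty\in\mathcal M$. By \eqref{Er}, written at $w_\infty$, the
convergence also holds in $H^1_c$.

Finally, \eqref{interp} gives
\[
 |w(y,t)-w_\infty(y)|^3\le Ce^{-\kappa y-2\nu t}\le Ce^{-\nu t}
 \quad\text{for }y\ge-\nu t/\kappa .
\]
This is \eqref{conv}, with a smaller $\nu$ and a translate of $h$. Cases
(a) and (b) exclude each other, and (b) can hold for one speed only. We
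have thus proved the alternative in Theorem~\ref{thm1} and the first
assertion of Proposition~\ref{crit}.

\section{Identification of the front}\label{ident}

\begin{proposition}\label{class}
If a steep front $h$ of speed $c$ exists, then $\mu<\mu_*$ and
$c\le c^\dagger$. If $c=c^\dagger$, then $h$ is a translate of
$\pm h^\dagger$. If $c<c^\dagger$, then $h$ changes sign.
\end{proposition}

\begin{proof}
Since $\EE_c[h]=0$, Lemma~\ref{pos} gives $\clin<c\le c_*$. So $\mu<\mu_*$,
$c\le c^\dagger$ and $\kappa<\sqrt3$. Take $\lambda=(\kappa+\sqrt3)/4$ and
$p=h'+\eta(h)$. If $c=c^\dagger$, then $p=0$ by \eqref{square}, and this
equation determines $h$ up to sign and translation.

In general, \eqref{Vsq} and \eqref{ode} give
$p'=(\eta'(h)-\kappa)p+d(c)h$. Equivalently,
\[
 (\psi p)'=d(c)\,\psi h,\qquad
 \psi(y)=\exp\int_0^y\bigl(\kappa-\lambda+\sqrt3\,h^2\bigr).
\]
We have $\kappa-\lambda>-\sqrt3/4$ and $h_-^2\ge1/2$, so $\psi$ decays
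exponentially at $-\infty$. At $+\infty$, we have
$\psi=O(e^{(\kappa-\lambda)y})$ with $\kappa-\lambda<\kappa/2$, while $p$
and $h$ are $O(e^{-\kappa y/2})$. Hence $d(c)\int_\R\psi h=0$. If
$c<c^\dagger$, then $d(c)\ne0$, and $h$ must change sign.
\end{proof}

From now on $\mu<\mu_*$. Let $c_1$ be the supremum of $\clin$ and of the
speeds of all sign-changing steep fronts.

\begin{proposition}\label{gap}
One has $c_1<c^\dagger$.
\end{proposition}

\begin{proof}
Suppose that $h_n$ are steep fronts with speeds $c_n<c^\dagger$ and
$c_n\to c^\dagger$. We work at the speed $c=c^\dagger$, with $\varepsilon$
as in \eqref{eps}. By Lemma~\ref{shape} and \eqref{ode}, the $h_n$ are
bounded in $W^{2,\infty}$. We can translate them so that
$|h_n(0)|=\varepsilon$ and $|h_n|\le\varepsilon$ on $\R_+$.

The function $v_n(y)=h_n(cy/c_n)$ lies in $H^2_c$ and solves
\[
 v_n''+\kappa v_n'=(c/c_n)^2\,\nabla V_{c_n}(v_n).
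\]
Thus $|G_c[v_n]|\le C(c-c_n)|v_n|$. By \eqref{coer}, $\|v_n\|_1$ is
bounded, and $\|G_c[v_n]\|=O(c-c_n)$. Lemma~\ref{compact} and
Corollary~\ref{loja} show that, along a subsequence, $v_n$ has a nonzero
limit in $H^1_c$ and $\EE_c[v_n]=O((c-c_n)^2)$.

On the other hand, the identity $\EE_{c_n}[h_n]=0$ reads
\[
 \int_\R e^{\kappa y}\Bigl(\frac{c_n^2}{2c^2}\,v_n'^2+V_{c_n}(v_n)\Bigr)
 \dd y=0 .
\]
Since $V_c\ge V_{c_n}$, it implies that
$2\EE_c[v_n]\ge(1-c_n^2/c^2)\|v_n'\|^2\ge C^{-1}(c-c_n)$. The two estimates
are incompatible.
\end{proof}

\begin{proposition}\label{unstable}
Let $h$ be a sign-changing steep front of speed $c$. There exist compactly
supported functions $v_0$, arbitrarily close to $h$ in $H^1_c$, such that
the solution with data $e^{ibcx/2}v_0$ converges to a strictly faster
front.
\end{proposition}

\begin{proof}
For real $\zeta\in H^1_c$, the second variation of $\EE_c$ at $h$ in the
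direction $i\zeta$ is
\[
 Q(\zeta)=\int_\R e^{\kappa y}\bigl(\zeta'^2-(\mu_c+h^2-h^4)\zeta^2\bigr)
 \dd y ,
\]
and $Q(|h|)=Q(h)=0$. If $Q$ were nonnegative, $|h|$ would minimize it and
would be of class $C^1$. This is false, because the zeros of $h$ are
simple. So $Q(\zeta)<0$ for some smooth $\zeta$ with compact support, and
$\EE_c[h+i\tau\zeta]<0$ for small $\tau>0$. The energy remains negative
after a cut-off far from the origin. For the resulting solution, $E_c(1)<0$
and so $c[u]>c$ by continuity in $c$. We conclude by
Proposition~\ref{crit}.
\end{proof}

This completes the proofs of Theorem~\ref{thm1} and
Proposition~\ref{crit}. The latter shows that $\BB$ is open, since $E_c(t)$
depends continuously on $u_0$. To find compactly supported elements of
$\BB$, take $c\in(c_1,c^\dagger)$ and $v(y)=h^\dagger(cy/c^\dagger)$. Then
\[
 \EE_c[v]=\frac{c^\dagger}c\int_\R e^{ac^\dagger y}
 \Bigl(\frac{c^2}{2(c^\dagger)^2}\bigl((h^\dagger)'\bigr)^2
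 +V_c(h^\dagger)\Bigr)\dd y
 <\frac{c^\dagger}c\,\EE_{c^\dagger}[h^\dagger]=0 .
\]
Hence $e^{ibcx/2}v$, cut off far enough from the origin, belongs to $\BB$.

\section{Persistence near the variational case}\label{persist}

It remains to prove the last part of Theorem~\ref{thm2}. In this section,
$h=h^\dagger$, $q=bc^\dagger/2$, $\EE=\EE_{c^\dagger}$, $G=G_{c^\dagger}$
and all norms refer to the parameters $P_0$. We write $\delta_P=|P-P_0|$.

\medskip\noindent{\bf The explicit front.} Inserting \eqref{ansatz} in
\eqref{cgl} and comparing powers of $|H|^2$, we recover the equations of
\cite{vSH}:
\begin{gather*}
 \omega\beta(\beta+2\Re\beta)=\omega-i\gamma_2,\qquad
 2\omega\beta(\alpha+\Re\alpha)+c\beta+\omega+i\gamma_1=0,\\
 \omega(\alpha^2+\mu)+c\alpha+i\Omega=0 .
\end{gather*}
The first has a nondegenerate solution $\beta$ near $1/\sqrt3$. The second
gives $\alpha$ as an affine function of $c$. At $P=P_0$, we find
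$\alpha=-(ac+\sqrt3)/4+ibc/2$, and the real part of the third equation
reduces to $-a\,d(c)=0$. Its imaginary part determines $\Omega$.

Since $d'(c^\dagger)>0$, we obtain a solution
$(\alpha,\beta,c_P,\Omega_P)$ that is smooth in $P$, with
$\Omega_{P_0}=-qc^\dagger$. We write $H_P=Re^{i\vartheta}$, where
\[
 R(y)^2=\frac{-\Re\alpha/\Re\beta}{1+e^{-2y\Re\alpha}},\qquad
 \vartheta'=\Im\alpha+R^2\Im\beta,\qquad\vartheta(0)=0 .
\]
As $\lambda^\dagger>ac^\dagger/2$, we have $R-h=O(\delta_P)$ in both
$W^{1,\infty}$ and $H^1_{c^\dagger}$. Also $\vartheta'-q$ and $\vartheta''$
are $O(\delta_P)$ in $L^\infty$.

\medskip\noindent{\bf Modulation.} We decompose the solution as
\begin{equation}\label{decomp}
 u(x,t)=e^{i\phi(t)-i\Omega_Pt+i\vartheta(y)}\,w(y,t),\qquad
 w=R+r,\qquad y=x-c_Pt-\ell(t),
\end{equation}
and we require that $\langle r,h'\rangle=\langle r,ih\rangle=0$. The
derivatives of $r$ with respect to $\ell$ and $\phi$ are
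\begin{equation}\label{tang}
 w_y+i\vartheta'w=h'+iqh+O(\delta_P+\|r\|_1),\qquad
 -iw=-ih+O(\delta_P+\|r\|_1),
\end{equation}
with errors measured in $L^2_{c^\dagger}$. The leading terms span the same
real plane as $h'$ and $ih$. By the implicit function theorem, the
orthogonality conditions determine $C^1$ functions $\ell$ and $\phi$, as
long as $\delta_P$ and $\|r\|_1$ are small. By Lemma~\ref{bounds}, $r$ is
bounded in $W^{1,\infty}$ for $t\ge1$, uniformly for $(u_0,P)$ near
$(u_*,P_0)$. So Proposition~\ref{grad} applies.

The function $w$ satisfies
$w_t=\mathcal G_P[w]+\ell'(w_y+i\vartheta'w)-i\phi'w$. Here $\mathcal G_P$
is a semilinear second order operator with $\mathcal G_P[R]=0$. Its
coefficients differ by $O(\delta_P)$, uniformly in $y$, from those of
$\mathcal G_{P_0}=-\omega_0G$, where $\omega_0=a_0+ib_0$ is the value of
$\omega$ at $P_0$. Set $g=G[h+r]$. Subtracting $\mathcal G_P[R]=0$ and
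using $R-h=O(\delta_P)$, we get
\begin{equation}\label{req}
 r_t=-\omega_0\,g+S+\ell'(w_y+i\vartheta'w)-i\phi'w,\qquad
 |S|\le C\delta_P\bigl(|r|+|r_y|+|r_{yy}|\bigr).
\end{equation}
We have $\|r_{yy}\|\le\|g\|+C\|r\|_1$, so $\|S\|\le C\delta_P\|g\|$ by
\eqref{g1}. Pairing \eqref{req} with $h'$ and $ih$, and using \eqref{tang},
we obtain $|\ell'|+|\phi'|\le C\|g\|$.

\medskip\noindent{\bf Decay of the energy.} Since $Lh'=L(ih)=0$, and since
$h$ and $h'$ are bounded,
\[
 |\langle g,h'\rangle|+|\langle g,ih\rangle|\le C\|r\|^2
 \le C\|r\|_1\|g\| .
\]
Combining this with \eqref{tang} and \eqref{req}, we find
\[
 \frac{\rm d}{{\rm d}t}\,\EE[h+r]=\langle g,r_t\rangle
 \le-a_0\|g\|^2+C(\delta_P+\|r\|_1)\|g\|^2\le-\frac{a_0}2\|g\|^2 ,
\]
as long as $\delta_P$ and $\|r\|_1$ are small. Proposition~\ref{grad} and
\eqref{Er} give
\[
 C^{-1}\|r\|_1^2\le\EE[h+r]\le C\|r\|_1^2\le C'\|g\|^2 .
\]
So if $\|r(T)\|_1$ is small enough at some time $T\ge1$, then $\|r(t)\|_1$
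remains small and decays exponentially. The integrals
$\int_t^{t+1}\|g\|^2$ decay exponentially too, hence $\ell$ and $\phi$
converge at an exponential rate. As $H_P$ is Lipschitz, the estimate in
Theorem~\ref{thm2} follows from \eqref{decomp} and \eqref{interp}.

It remains to find such a time $T$. Let $u_*\in\BB$. After a translation
and a change of phase, Section~\ref{expo} shows that the corresponding
solution $v$ of \eqref{eqv} converges to $h$ in $H^1_{c^\dagger}$. We fix
$T$ such that $\|v(T)-h\|_1$ is small. The function
\[
 y\mapsto e^{i\Omega_PT-i\vartheta(y)}u(y+c_PT,T)-R(y)
\]
depends continuously on $(u_0,P)$ in $H^1_{c^\dagger}$, and it equals
$v(T)-h$ at $(u_*,P_0)$. For $(u_0,P)$ close to $(u_*,P_0)$, the
decomposition \eqref{decomp} therefore exists at time $T$, with
$\|r(T)\|_1$ small. Theorem~\ref{thm2} is proved. \qed

\begin{thebibliography}{99}

\bibitem{AHR} J. An, C. Henderson, L. Ryzhik,
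\textsl{Quantitative steepness, semi-FKPP reactions, and pushmi-pullyu
fronts}, Arch. Ration. Mech. Anal. {\bf 247} (2023), no.~88.

\bibitem{ACR} M. Avery, P. Carter, B. de Rijk,
\textsl{Selection of pushed pattern-forming fronts in the FitzHugh-Nagumo
system}, arXiv:2603.24851.

\bibitem{AHS} M. Avery, M. Holzer, A. Scheel,
\textsl{Selection mechanisms in front invasion}, arXiv:2512.07764.

\bibitem{AS} M. Avery, A. Scheel,
\textsl{Universal selection of pulled fronts}, Comm. Amer. Math. Soc.
{\bf 2} (2022), 172--231.

\bibitem{BD} W.-J. Beyn, C. D\"oding,
\textsl{Stability of traveling oscillating fronts in complex Ginzburg
Landau equations}, arXiv:2110.12953.

\bibitem{DL} G. Dee, J. S. Langer,
\textsl{Propagating pattern selection}, Phys. Rev. Lett. {\bf 50} (1983),
383--386.

\bibitem{FM} P. Fife, J. B. McLeod,
\textsl{The approach of solutions of nonlinear diffusion equations to
travelling front solutions}, Arch. Ration. Mech. Anal. {\bf 65} (1977),
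335--361.

\bibitem{GJ} Th. Gallay, R. Joly,
\textsl{Global stability of travelling fronts for a damped wave equation
with bistable nonlinearity}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 42}
(2009), 103--140.

\bibitem{GR} Th. Gallay, E. Risler,
\textsl{A variational proof of global stability for bistable travelling
waves}, Differential Integral Equations {\bf 20} (2007), 901--926.

\bibitem{GSl} Th. Gallay, S. Slijep\v cevi\'c,
\textsl{Distribution of energy and convergence to equilibria in extended
dissipative systems}, arXiv:1212.1573.

\bibitem{GS} R. Goh, A. Scheel,
\textsl{Pattern formation in the wake of triggered pushed fronts},
arXiv:1512.08601.

\bibitem{He} D. Henry,
\textsl{Geometric theory of semilinear parabolic equations}, Springer,
Berlin, 1981.

\bibitem{Mu} C. B. Muratov,
\textsl{A global variational structure and propagation of disturbances in
reaction-diffusion systems of gradient type}, Discrete Contin. Dyn. Syst.
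Ser. B {\bf 4} (2004), 867--892.

\bibitem{MN} C. B. Muratov, M. Novaga,
\textsl{Global exponential convergence to variational traveling waves in
cylinders}, SIAM J. Math. Anal. {\bf 44} (2012), 293--315.

\bibitem{OR} R. Oliver-Bonafoux, E. Risler,
\textsl{Global convergence towards pushed travelling fronts for parabolic
gradient systems}, arXiv:2306.04413.

\bibitem{Pi} L. P. Pitaevskii,
\textsl{Phenomenological theory of superfluidity near the $\lambda$ point},
Sov. Phys. JETP {\bf 8} (1959), 282--287.

\bibitem{Ri} E. Risler,
\textsl{Global convergence toward traveling fronts in nonlinear parabolic
systems with a gradient structure}, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire {\bf 25} (2008), 381--424.

\bibitem{vS} W. van Saarloos,
\textsl{Front propagation into unstable states}, Phys. Rep. {\bf 386}
(2003), 29--222.

\bibitem{vSH} W. van Saarloos, P. C. Hohenberg,
\textsl{Fronts, pulses, sources and sinks in generalized complex
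Ginzburg-Landau equations}, Physica D {\bf 56} (1992), 303--367.

\bibitem{Si} L. Simon,
\textsl{Asymptotics for a class of non-linear evolution equations, with
applications to geometric problems}, Ann. of Math. {\bf 118} (1983),
525--571.

\end{thebibliography}

\end{document}
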